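\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathscr L}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathsf E}
\newcommand{\ri}{\mathfrak r}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf Generalized symmetries and conservation laws\\ of no-slip drift flux models\\ with an arbitrary pressure law\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We describe the generalized symmetries and local conservation laws of all orders for the one-dimensional no-slip drift flux model with any number of phases and any hyperbolic pressure law.
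For two phases this model is the system of non-isentropic gas dynamics.
The answer is governed by the acoustic impedance.
If the impedance depends on both the pressure and the composition, then every generalized symmetry of the two-phase model is equivalent to a Lie symmetry, and every conservation law is the sum of a classical one and an advected one.
If it depends on the composition only, the lists are again explicit.
We determine exactly when they contain the potential modified Korteweg--de Vries hierarchy.
If it does not depend on the composition, symmetries and conservation laws are identified with those of a linear wave equation that respectively preserve and annihilate a space of one or two elementary solutions.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Two-component hydrodynamic-type systems can be linearized by the hodograph transformation and therefore have many symmetries and conservation laws.
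With three or more components there is no such general mechanism, and classifications without a bound on the order are rare.
One system for which such a classification is known is a special case of the no-slip drift flux model of multiphase flows~\cite{Banda,ZF},
\begin{gather}\label{eq:model}
\rho^j_t+(\rho^ju)_x=0,\quad j=1,\dots,N,\qquad \rho(u_t+uu_x)+p_x=0,\qquad p=p(\rho^1,\dots,\rho^N).
\end{gather}
Here $N\geqslant2$, the $\rho^j$ are the densities of the phases, $\rho=\rho^1+\dots+\rho^N$, and $u$ is their common velocity.

Opanasenko, Bihlo, Popovych and Sergyeyev~\cite{OBPS1} studied the case $N=2$, $p=a^2(\rho^1+\rho^2)$.
They found its first-order generalized symmetries and zeroth-order conservation laws and conjectured the form of those of higher order.
They settled the higher-order problem in~\cite{OBPS2}, using results on the Klein--Gordon equation from~\cite{OP}.
Both papers rely on the fact that $u$ and~$\rho$ satisfy a closed subsystem.
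This property is lost already for the isothermal law $p=a_1^2\rho^1+a_2^2\rho^2$ with $a_1^2\ne a_2^2$.
The goal of the present paper is to treat all~$N$ and all pressure laws.

We assume only hyperbolicity, $c^2:=\rho\sum_j\rho^jp_{\rho^j}>0$.
As dependent variables we take $u$, $p$ and the mass fractions $s=(s^1,\dots,s^{N-1})$, $s^i=\rho^i/\rho$.
The pressure law then expresses the specific volume $\tau=1/\rho$ as a smooth function $\tau(p,s)$ with $\tau_p=-c^{-2}$, where $c=c(p,s)>0$ is the acoustic impedance.
The model~\eqref{eq:model} becomes the system~$\mathcal S$,
\begin{gather}\label{eq:S}
u_t+uu_x+\tau p_x=0,\qquad p_t+up_x+c^2\tau u_x=0,\qquad s_t+us_x=0.
\end{gather}
For $N=2$ this is one-dimensional gas dynamics with a general equation of state, with $s$ in the role of the entropy.
The system has a full set of Riemann invariants if and only if $c_s:=(c_{s^1},\dots,c_{s^{N-1}})$ vanishes.

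Much is known about gas dynamics in low order.
Its Lie symmetries were classified by Ovsiannikov~\cite{Ovs}; see~\cite{Pal} for drift flux models and~\cite{DKM} for the classical conservation laws.
First-order conservation laws were studied in~\cite{Ver86} and, under the assumption $c_s\ne0$, in~\cite{AA}.
Advected conservation laws of arbitrary order appear in~\cite{ASW,Doyle}.
Higher symmetries of the two-component isentropic system were investigated in~\cite{ON,Sheftel,Shem,Ver84}.
We know of no earlier classification of unbounded order for any law with $c_s\ne0$.
For the three-dimensional incompressible Euler equations such a classification was recently obtained, by other means, by Shevyakov~\cite{Shev}.

Near a generic state, each of $c_p$ and~$c_s$ either vanishes identically or does not vanish at all.
This leaves three cases.
\begin{enumerate}\itemsep=0ex
\item $c_p\ne0$ and $c_s\ne0$.
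Apart from symmetries and conservation laws that concern only the transport of the composition, there are only the classical ones (Theorems~\ref{thm:genericSym} and~\ref{thm:genericCL}).
\item $c_p=0$ and $c_s\ne0$.
There is always one infinite series of higher symmetries and one of conservation laws.
For explicitly described laws there is a second series of symmetries, which acts on~$c$ by the potential modified Korteweg--de Vries (mKdV) flows (Theorems~\ref{thm:LDSym} and~\ref{thm:LDCL}).
\item $c_s=0$.
Both problems are equivalent to problems for a single linear wave equation (Theorem~\ref{thm:decoupled}).
The model of~\cite{OBPS1,OBPS2} belongs to this case.
\end{enumerate}

The paper is organized as follows.
In Section~\ref{sec:Lagr} we reduce both problems to one scalar second-order equation.
Its low-order solutions are found in Section~\ref{sec:low}.
The three cases are treated in Sections~\ref{sec:generic}, \ref{sec:LD} and~\ref{sec:decoupled}.
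Section~\ref{sec:concl} sums up the results and states what is left open.

\section{Lagrangian form of symmetries and conservation laws}\label{sec:Lagr}

We work with smooth differential functions on the infinite prolongation~$\mathcal S^{(\infty)}$ and consider symmetries and conservation laws up to the usual equivalence~\cite{Olver}.
All assertions are local and concern generic points: an assertion about an object defined on an open set is claimed near each point of a dense open subset of that set.
In particular, we assume $s^1_x\ne0$.
Summation over repeated indices of mass fractions is understood.

As in~\cite{OBPS2}, we use the operators $\A=\tau\mathrm D_x$ and $\B=\mathrm D_t+u\mathrm D_x$, which commute on~$\mathcal S^{(\infty)}$.
They are the derivatives with respect to the mass coordinate and along particle paths, and
\[
\B u=-\A p,\quad \B p=-c^2\A u,\quad \B s=0,\quad \A x=\tau,\quad \B x=u.
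\]
The functions $t$, $x$, $u_k=\A^ku$, $p_k=\A^kp$ and $s_k=\A^ks$, $k\geqslant0$, are coordinates on~$\mathcal S^{(\infty)}$.
The order of a function in $(u,p)$, or in~$s$, refers to these coordinates.
We denote by~$\I$ the set of functions of finitely many~$s_k$, and by~$\I_t$ the set of such functions that may also depend on~$t$.
To \emph{freeze} a variable means to replace it by a constant.
The first part of the next lemma extends a lemma from~\cite{OBPS2}.

\begin{lemma}\label{lem:kerB}
The operator~$\B$ raises by one the order in $(u,p)$ of any function that involves some $u_k$ or~$p_k$, and $\ker\B=\I$.
If $G\in\I$ and $\A G$ depends on~$s$ alone, then $G$ is constant.
\end{lemma}

\begin{proof}
We have $\B u_k=-p_{k+1}$, and $\B p_k=-c^2u_{k+1}$ up to terms of lower order.
Hence $\B f=0$ implies $f=f(t,x,s_0,s_1,\dots)$ and $f_t+uf_x=0$, so that $f\in\I$.
If $G$ has order $k\geqslant0$ in~$s$, then $\A G$ has order $k+1$.
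\end{proof}

Define $\LL\xi:=\B^2\xi-\A(c^2\A\xi)$.
A \emph{symmetry triple} $(\xi,\Omega^0,\Omega)$ consists of a differential function~$\xi$ and of $\Omega^0,\Omega^1,\dots,\Omega^{N-1}\in\I$ such that
\begin{gather}\label{eq:det}
\LL\xi=\Omega^0\A p-\A(c^2\Theta),\qquad\mbox{where}\quad \Theta:=\tau\Omega^0+\tau_{s^i}\Omega^i.
\end{gather}
With it we associate the prolonged generalized vector field~$\Delta$ given by
\begin{gather}\label{eq:Delta}
\Delta t=0,\quad \Delta x=\xi,\quad \Delta u=\B\xi,\quad \Delta p=-c^2(\A\xi-\Theta),\quad \Delta s^i=\Omega^i.
\end{gather}
Its evolutionary form is $\Delta-\xi\mathrm D_x$, and the formula for $\Delta p$ means that $\Delta\tau=\A\xi-\tau\Omega^0$.

\begin{lemma}\label{lem:triples}
Up to equivalence, the generalized symmetries of~$\mathcal S$ are exactly the fields~\eqref{eq:Delta} associated with symmetry triples.
They satisfy $[\Delta,\B]=0$ and $[\Delta,\A]=-\Omega^0\A$.
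The trivial ones are $\Delta=G\A$ with $G\in\I$, and they correspond to the triples $(\tau G,\A G,Gs_1)$.
\end{lemma}

\begin{proof}
Let $Q$ be a prolonged evolutionary field and $\Delta=Q+\xi\mathrm D_x$. Then
\begin{gather}\label{eq:comm}
[\Delta,\B]=(\Delta u-\B\xi)\mathrm D_x,\qquad [\Delta,\A]=(\Delta\tau-\A\xi)\mathrm D_x.
\end{gather}
If $Q$ is a symmetry, we choose~$\xi$ so that $\Delta s^1=0$.
Applying the first relation to~$s^1$ gives $\Delta u=\B\xi$.
Thus $\Delta$ commutes with~$\B$, and $\Omega^i:=\Delta s^i\in\ker\B$.
Write the second relation as $[\Delta,\A]=-\Omega^0\A$.
The Jacobi identity gives $\B\Omega^0=0$, and $\Delta(\B u+\A p)=0$ is the equation~\eqref{eq:det}.

Conversely, for a symmetry triple the relations~\eqref{eq:comm} show that $\Delta$ annihilates $\B s$, $\B\tau-\A u$ and $\B u+\A p$ on~$\mathcal S^{(\infty)}$.
If $Q=0$, then $\Delta=G\A$ with $G=\Omega^1/s^1_1\in\I$.
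\end{proof}

We call a symmetry \emph{passive} if it has a triple of the form
\[
(G,0,\Omega),\qquad\mbox{where}\quad G\in\I,\quad \tau_{s^i}\Omega^i=\A G.
\]
Every such triple satisfies~\eqref{eq:det} and has $\Delta u=\Delta p=0$.
So passive symmetries change the composition and position of particles but not their velocity and pressure.
If $N=2$ and $c_s\ne0$, then differentiating the constraint with respect to~$p$ gives $\Omega^1=0$, and the passive symmetries are just the translations of~$x$.

We write conserved currents as $(\rho h,\rho uh+\chi)$ and refer to them by the pair $(h,\chi)$.
The conservation condition is $\B h+\A\chi=0$, and the trivial currents are $(\A k,-\B k)$.
The conservation laws with currents $(\Omega,0)$, $\Omega\in\I$, are called \emph{advected}.
They include the masses of the phases.

The functions $t$, $x_k=\A^kx$, $u_k$, $s_k$ form another coordinate system on~$\mathcal S^{(\infty)}$.
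In it, $\A$ is the total derivative with respect to an independent variable~$m$ on which nothing depends explicitly.
Let $\E_x$ and~$\E_u$ be the corresponding Euler operators, and let $\ell^x_f$ and~$\ell^u_f$ be the partial Fr\'echet derivatives of a function~$f$.
We call~$\xi$ \emph{variational} if $(-\B\xi,\xi)$ satisfies the Helmholtz conditions with respect to $(x,u)$,
\begin{gather}\label{eq:Helm}
\ell^u_\xi=(\ell^u_\xi)^*,\qquad \ell^x_{\B\xi}=(\ell^x_{\B\xi})^*,\qquad \ell^u_{\B\xi}+(\ell^x_\xi)^*=0.
\end{gather}
The following lemma is a form of Noether's theorem.

\begin{lemma}\label{lem:Noether}
The map $(h,\chi)\mapsto\xi=\E_uh$ is an isomorphism from the space of conservation laws of~$\mathcal S$ modulo the advected ones onto the space of variational solutions of $\LL\xi=0$.
\end{lemma}

\begin{proof}
We use two standard facts, cf.~\cite[Chapters~4 and~5]{Olver}.
First, if $\E_xf=\E_uf=0$, then integration by parts gives $f=\A k+f_0$, where $f_0$ involves no $x_j$ or~$u_j$.
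The functions $k$ and~$f_0$ are free of~$m$ if $f$ is.
Second, for every~$h$ we have
\begin{gather}\label{eq:EB}
\E_u\B h=\B\E_uh+\E_xh,\qquad \E_x\B h=\B\E_xh+\A(c^2\A\E_uh).
\end{gather}
For a conserved density the left-hand sides vanish.
Hence $\E_xh=-\B\xi$ and $\LL\xi=0$, and $\xi$ is variational.

If $\xi=0$, we can assume $h\in\I_t$.
Then $\A\chi=-h_t$ gives $\chi\in\I_t$.
Adding the trivial current with $k=\int\chi\,{\rm d}t$ makes the flux zero, and the density then lies in $\ker\B=\I$.

Finally, let $\xi$ be a variational solution.
The homotopy formula gives a function~$h$, possibly depending on~$m$, with $\E_xh=-\B\xi$ and $\E_uh=\xi$.
Its partial derivative~$h_m$ is annihilated by $\E_x$ and~$\E_u$, so $h_m=\A k+f_0$.
Subtracting $\A\int k\,{\rm d}m+\int f_0\,{\rm d}m$, where the integration is with respect to the explicit~$m$ only, we make~$h$ free of~$m$.
By~\eqref{eq:EB}, $\B h=-\A\chi+h_0$ with $h_0\in\I_t$.
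The current $(h-\int h_0\,{\rm d}t,\chi)$ is conserved and is mapped to~$\xi$.
\end{proof}

For every pressure law, the solutions $\xi=1$, $t$ and~$u$ correspond to the conservation of momentum, the center-of-mass law and the conservation of energy,
\begin{gather}\label{eq:classical}
(u,\,p),\qquad (tu-x,\,tp),\qquad \big(\tfrac12u^2+e,\,pu\big),\quad\mbox{where}\quad e_p=-p\tau_p.
\end{gather}

\section{Symmetries of low order}\label{sec:low}

In this section $\xi$ is free of derivatives of $u$ and~$p$, but the triple may have any order in~$s$.

\begin{lemma}\label{lem:low}
Let $c_s\ne0$, and let $(\xi,\Omega^0,\Omega)$ be a symmetry triple in which $\xi$ involves no $u_k$ or~$p_k$ with $k\geqslant1$.
Then the symmetry is the sum of a passive symmetry and a Lie symmetry
\begin{gather}\label{eq:Lie}
\theta\p_t+\xi^0\p_x+\big(\xi^0_t+(\xi^0_x-\theta')u\big)\p_u+\Pi\p_p+H^i\p_{s^i},
\end{gather}
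where $\theta(t)$, $\xi^0(t,x)$, $\Pi(t,p)$, $H^i(s)$ and a constant~$\mu$ satisfy
\begin{gather}\label{eq:LieCond}
\xi^0_{tt}=\xi^0_{xx}=0,\quad \theta''=2\xi^0_{tx},\quad \Pi_p=\xi^0_x-2\theta'+\mu,\quad \tau_p\Pi+\tau_{s^i}H^i=(\xi^0_x-\mu)\tau.
\end{gather}
If $\Omega^0=0$ and $\Omega=0$, then $\xi=\xi^0-\theta u$, and \eqref{eq:LieCond} holds with $\mu=0$ and $H^i=0$.
\end{lemma}

\begin{proof}
Put $T=\p_t+u\p_x$, $M=\tau\p_x+\sum_ks^i_{k+1}\p_{s^i_k}$ and $\Pi=-c^2(M\xi-\Theta)$. Then
\[
\Delta u=T\xi-p_1\xi_u-c^2u_1\xi_p,\qquad \Delta p=\Pi-c^2u_1\xi_u-c^2p_1\xi_p.
\]
Splitting the equation $\B\Delta u+\A\Delta p=\Omega^0p_1$ with respect to $u_1$ and~$p_1$ gives
\begin{subequations}\label{eq:low}
\begin{gather}
\xi_{uu}=(c^2\xi_p)_p,\qquad T\xi_p+M\xi_u=0,\label{eq:lowA}\\
\Pi_p=2T\xi_u+\xi_x+M(c^2\xi_p)+\Omega^0,\label{eq:lowB}\\
T^2\xi+M\Pi=0.\label{eq:lowC}
\end{gather}
\end{subequations}
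We allow $\Theta$ to have the more general form $\tau\Omega^0+\tau_{s^i}\Omega^i-\A G$ with $G\in\I$, starting from $G=0$.
Two operations preserve the system~\eqref{eq:low}:
(a) subtracting a trivial triple, and
(b) subtracting an element of~$\I$ from~$\xi$ and adding it to~$G$.

Suppose that $\xi$ has order at most $K\geqslant0$ in~$s$.
By~\eqref{eq:lowC}, $\Pi$ involves no $s_j$ with $j\geqslant K$.
Differentiating \eqref{eq:lowB} and the definition of~$\Pi$ with respect to~$s^i_{K+1}$, we get
\begin{gather}\label{eq:descent}
(c^2\xi_p)_{s^i_K}=-\Omega^0_{s^i_{K+1}},\qquad \xi_{s^i_K}=\Theta_{s^i_{K+1}}.
\end{gather}
By the first relation, there is $G_0\in\I$ of order at most~$K$ such that $c^2\xi_p+G_0$ is free of~$s_K$.
Subtracting the trivial triple with this~$G_0$ replaces $c^2\xi_p$ by $c^2\xi_p+G_0$.
So we can assume that $c^2\xi_p$ is free of~$s_K$ and that $\Omega^0$ is free of~$s_{K+1}$.
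By the second relation, $\xi_{s^i_K}$ does not depend on $t$, $x$ or~$u$.
If $K\geqslant1$, it does not depend on~$p$ either, and (b) lowers~$K$.

We thus reach $K=0$.
Now $\phi:=c^2\xi_p$ is a function of $(t,x,u,p)$, and $\xi_p=-\phi\tau_p$.
The $p$-derivative of the second relation in~\eqref{eq:descent} is
\[
-\phi\,\tau_{ps^i}=\tau_{ps^j}\Omega^j_{s^i_1}.
\]
Since $\tau_{ps}\ne0$, the function $-\phi$ is an eigenvalue of a matrix that does not depend on $(t,x,u,p)$.
Hence $\phi$ is constant.
Operation (a) with $G_0=-\phi$ gives $\xi_p=0$, and then (b) gives $\xi=\xi(t,x,u)$.
The function~$\Pi$ is free of all~$s_j$.

Now \eqref{eq:lowA} yields $\xi=\xi^0(t,x)-\theta(t)u$, so $\Pi=-c^2(\tau\xi^0_x-\Theta)$ is free of~$u$.
Splitting~\eqref{eq:lowC} with respect to~$u$ gives first $\xi^0_{xx}=0$, hence $\Pi_x=0$, and then $\xi^0_{tt}=0$ and $\theta''=2\xi^0_{tx}$.
By~\eqref{eq:lowB}, $\Omega^0$ is a constant~$\mu$ and $\Pi_p=\xi^0_x-2\theta'+\mu$.
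The definition of~$\Pi$ becomes
\begin{gather}\label{eq:last}
\tau_{s^i}\Omega^i-\A G=(\xi^0_x-\mu)\tau-\tau_p\Pi.
\end{gather}
If $G$ is constant, we freeze the $s_j$ with $j\geqslant1$ in~\eqref{eq:last} and obtain functions $H^i(s)$ as in~\eqref{eq:LieCond}.
Otherwise we differentiate~\eqref{eq:last} with respect to a variable of highest order in~$\A G$.
This shows that $1$ is a linear combination of the~$\tau_{s^i}$ with coefficients depending on~$s$, and freezing again yields the~$H^i$.
Modulo trivial triples, the initial triple is the sum of $(\xi^0-\theta u,\mu,H)$, which defines the symmetry~\eqref{eq:Lie}, and the passive triple $(G,0,\Omega-H)$.

If $\Omega^0=0$ and $\Omega=0$, then \eqref{eq:descent} shows directly that $\xi$ is free of all~$s_j$ and that $(c^2)_{s^i}\xi_p=0$.
Thus $\xi=\xi(t,x,u)$ without the use of (a) or~(b).
\end{proof}

\section{Generic pressure laws}\label{sec:generic}

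To bound the order of~$\xi$ we use the derivatives $\mathrm D_\pm=\B\pm c\A$ along the acoustic characteristics.
This is customary in the theory of Darboux integrability~\cite{ZS}.
Put $y=p_1+cu_1$ and $z=p_1-cu_1$. A direct computation gives
\begin{gather}
\mathrm D_+u=-z,\quad \mathrm D_+p=cz,\quad \mathrm D_-u=-y,\quad \mathrm D_-p=-cy,\quad b:=\B c/c=\tfrac12c_p(z-y),\nonumber\\
\mathrm D_+y=-\tfrac12(c_py+c_{s^i}s^i_1)(y-z),\qquad \mathrm D_-z=-\tfrac12(c_pz+c_{s^i}s^i_1)(y-z),\label{eq:Riccati}\\
[\mathrm D_+,\mathrm D_-]=b(\mathrm D_--\mathrm D_+),\qquad \LL=\mathrm D_+\mathrm D_-+\frac{\mathrm D_-c}{2c}(\mathrm D_+-\mathrm D_-).\label{eq:Lchar}
\end{gather}
Riccati equations of the type~\eqref{eq:Riccati} are familiar from the study of shock formation~\cite{Chen}.
The term $\frac12c_{s^i}s^i_1z$ in $\mathrm D_+y$ describes the scattering of sound by inhomogeneities of the composition, cf.~\cite{MR}.
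It is the obstruction used below.

The functions $t$, $x$, $u$, $p$, $s_k$, $y_k=\mathrm D_-^ky$ and $z_k=\mathrm D_+^kz$, $k\geqslant0$, are coordinates on~$\mathcal S^{(\infty)}$.
From $\mathrm D_+y_{k+1}=\mathrm D_-\mathrm D_+y_k+b(y_{k+1}-\mathrm D_+y_k)$ we find by induction that $\mathrm D_+y_k$ depends only on $p$, $z$, $y_0,\dots,y_k$ and $s_0,\dots,s_{k+1}$, and that
\begin{gather}\label{eq:leading}
\frac{\p\,\mathrm D_+y_k}{\p y_k}=(k+1)b+\frac{\mathrm D_-c}{2c},\qquad
\frac{\p\,\mathrm D_+y_k}{\p s^i_{k+1}}=\tfrac12(-c)^kc_{s^i}(z-y).
\end{gather}
The reflection $(x,u)\mapsto(-x,-u)$ preserves~$\mathcal S$, exchanges $\mathrm D_+$ with~$\mathrm D_-$, and exchanges $y$ with~$-z$.
So every statement about~$\mathrm D_+$ has a counterpart for~$\mathrm D_-$.

\begin{lemma}\label{lem:key}
Let $c_s\ne0$, and let $F$ be a differential function.

{\rm(i)} If $\mathrm D_+F=\phi(p,s)(y-z)$, then $\phi=0$.

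{\rm(ii)} If $c_p=0$ and $\mathrm D_+F\in\I_t$, then $F\in\I_t$. In particular, $\mathrm D_+F=0$ only for constant~$F$.
\end{lemma}

\begin{proof}
Write $\mathrm D_+F=\phi(y-z)+G$, where $G=0$ in (i), and $\phi=0$, $G\in\I_t$ in~(ii).
The function~$F$ involves no~$z_k$, since otherwise $\mathrm D_+F$ would involve some~$z_{k+1}$.
Let $l$ be the order of~$F$ in the~$y_k$, with $l=0$ if $F$ is free of them.

Suppose that $F$ has order $K>l$ in~$s$.
Differentiating the equation with respect to~$s^i_{K+1}$ gives $cF_{s^i_K}=G_{s^i_{K+1}}$.
In (i) this is a contradiction.
In (ii) it shows that subtracting an element of~$\I_t$ from~$F$ lowers~$K$, and this subtraction preserves the hypothesis.
So we can assume that $F$ has order at most~$l$ in~$s$.

Now apply $\p_z\p_{s^i_{l+1}}$ to the equation.
Only the term $F_{y_l}\mathrm D_+y_l$ contributes, and \eqref{eq:leading} gives $c_{s^i}F_{y_l}=0$.
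Hence $l=0$ and $F=F(t,x,u,p,s)$, and the equation reads
\[
F_t+(u+c\tau)F_x+z(cF_p-F_u)+cs^i_1F_{s^i}=\phi(y-z)+G.
\]
The coefficient of~$y$ gives $\phi=0$, which proves~(i).

In (ii), one more subtraction makes $F_s=0$.
Then $cF_p=F_u$ and $c_s\ne0$ imply $F_p=F_u=0$, and the coefficient of~$u$ gives $F_x=0$.
Finally, if $F\in\I_t$ and $\mathrm D_+F=0$, then the variables of highest order show that $F$ is free of the~$s_k$, and so $F_t=0$.
\end{proof}

\begin{theorem}\label{thm:genericSym}
Let $c_p\ne0$ and $c_s\ne0$.
Then every generalized symmetry of~$\mathcal S$ is the sum of a passive symmetry and a Lie symmetry \eqref{eq:Lie}, \eqref{eq:LieCond}.
For $N=2$, every generalized symmetry is equivalent to a Lie symmetry.
\end{theorem}

\begin{proof}
Let $(\xi,\Omega^0,\Omega)$ be a symmetry triple.
Suppose that $\xi$ has order $k\geqslant0$ in the~$y_j$, and put $f=\xi_{y_k}\ne0$.
The right-hand side of~\eqref{eq:det} and the function $\mathrm D_+\xi$ are free of~$y_{k+1}$, and so is $\mathrm D_-\xi-fy_{k+1}$.
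By \eqref{eq:Lchar} and~\eqref{eq:leading}, the derivative of~\eqref{eq:det} with respect to~$y_{k+1}$ is
\[
\mathrm D_+f+(k+2)bf=0,\qquad\mbox{that is,}\qquad \mathrm D_+\ln|f|=\tfrac12(k+2)c_p(y-z).
\]
This contradicts Lemma~\ref{lem:key}(i).
So $\xi$ involves no~$y_j$ and, by reflection, no~$z_j$.
Lemma~\ref{lem:low} completes the proof.
\end{proof}

\begin{theorem}\label{thm:genericCL}
Let $c_p\ne0$ and $c_s\ne0$.
Modulo the advected ones, the conservation laws of~$\mathcal S$ are spanned by the three laws~\eqref{eq:classical}, unless $\tau=\Lambda(s)\tilde p^{-1/3}$, where $\tilde p=p-p_*$ and $p_*$ is a constant.
In that case there are exactly two more,
\[
\big(xu-2t\varepsilon,\ (x-2tu)\tilde p\big),\qquad
\big(txu-t^2\varepsilon-\tfrac12x^2,\ (tx-t^2u)\tilde p\big),\qquad \varepsilon:=\tfrac12(u^2+\tilde p\tau).
\]
\end{theorem}

\begin{proof}
If $\LL\xi=0$, then $(\xi,0,0)$ is a symmetry triple.
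By the previous proof and the last claim of Lemma~\ref{lem:low}, we have $\xi=\xi^0-\theta u$, and \eqref{eq:LieCond} holds with $\Pi=-c^2\tau\xi^0_x$ and $\mu=0$.
Since $\B\xi=\xi^0_t+(\xi^0_x-\theta')u+\theta\A p$, the last condition in~\eqref{eq:Helm} is $\theta'=2\xi^0_x$.

If $\xi^0_x=0$, then $\xi\in\langle1,t,u\rangle$.
Otherwise $\Pi_s=0$ and $\Pi_p=-3\xi^0_x$ give $c^2\tau=3(p-p_*)$, which is the exceptional law, and $\xi\in\langle1,t,u,x-2tu,tx-t^2u\rangle$.
The listed currents are conserved and realize all these~$\xi$.
It remains to apply Lemma~\ref{lem:Noether}.
\end{proof}

\begin{corollary}\label{cor:isothermal}
Let $N=2$ and $p=a_1^2\rho^1+a_2^2\rho^2$ with $a_1^2\ne a_2^2$.
Put $\Lambda=p/\rho$.
Then the algebra of generalized symmetries is six-dimensional, and in the coordinates $(t,x,u,p,\Lambda)$ it is spanned by
\[
\p_t,\quad \p_x,\quad t\p_x+\p_u,\quad t\p_t+x\p_x,\quad p\p_p,\quad x\p_x+u\p_u+2\Lambda\p_\Lambda.
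\]
The conservation laws are spanned by the advected ones and the laws~\eqref{eq:classical}.
\end{corollary}

\begin{proof}
Here $\Lambda=a_1^2s+a_2^2(1-s)$ can replace~$s$, and $\tau=\Lambda/p$, $c=p\Lambda^{-1/2}$.
The last two equations in~\eqref{eq:LieCond} give $\Pi=(\xi^0_x-2\theta'+\mu)p$ and $H=2(\xi^0_x-\theta')\Lambda$.
Since $H$ is free of~$t$ and $\theta''=2\xi^0_{tx}$, we get $\theta''=\xi^0_{tx}=0$.
\end{proof}

\section{Linearly degenerate models and the mKdV hierarchy}\label{sec:LD}

In this section $c_p=0$ and $c_s\ne0$. Then $c\tau=\Gamma(s)-p/c$ for some function~$\Gamma$.
We take $\sigma=\frac12\ln c$ as one of the coordinates of the composition and put
\[
\D=c\A,\qquad w=\D\sigma,\qquad r_\pm=e^\sigma u\pm e^{-\sigma}p,\qquad r=(r_+,r_-)^{\mathsf T}.
\]
The operator~$\D$ commutes with~$\B$, and the first two equations of~$\mathcal S$ become
\begin{gather}\label{eq:ZS}
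\D r=\mathsf Mr,\qquad \mathsf M=\mathsf R_0\B+w\mathsf J_+,\qquad
\mathsf R_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad \mathsf J_\pm=\begin{pmatrix}0&1\\ \pm1&0\end{pmatrix}.
\end{gather}
This is the spectral problem of the mKdV equation, with $\B$ in place of the spectral parameter.

We recall the standard construction of its hierarchy~\cite{AKNS}.
Define differential polynomials in~$w$ by $\alpha_0=1$, $\beta_0=0$ and
\[
\beta_{j+1}=w\alpha_j-\tfrac12\D\beta_j\quad(j\geqslant0),\qquad
2\alpha_j=\sum_{i=1}^{j-1}\big((-1)^i\beta_i\beta_{j-i}-\alpha_i\alpha_{j-i}\big)\quad(j\geqslant1).
\]
Then $\alpha_j=0$ for odd~$j$.
The series $\alpha=\sum\alpha_j\lambda^{-j}$, $\beta=\sum\beta_j\lambda^{-j}$ and $\tilde\beta(\lambda)=\beta(-\lambda)$ satisfy $\alpha^2-\beta\tilde\beta=1$ and $\D\beta=2w\alpha-2\lambda\beta$.
It follows that $\D\alpha=w(\beta+\tilde\beta)$, that is, $\D\alpha_j=2w\beta_j$ for even~$j$.
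Put $\sigma_k=\D^k\sigma$.
Each monomial of~$\beta_j$ contains $j$~differentiations of~$\sigma$, and $\beta_j=(-\frac12)^{j-1}\sigma_j$ up to terms of degree at least three.
For example, $\beta_3=\frac14(\sigma_3-2\sigma_1^3)$.
The $\beta_j$ with odd~$j$ are the potential mKdV flows.
The matrices
\[
\mathsf R_j=\begin{pmatrix}-\alpha_j&\beta_j\\(-1)^{j+1}\beta_j&\alpha_j\end{pmatrix}
\]
satisfy $\D\mathsf R_j=[\mathsf R_0,\mathsf R_{j+1}]+w[\mathsf J_+,\mathsf R_j]$.
Therefore, for $\mathsf N_d=\sum_{j=0}^d\mathsf R_j\B^{d-j}$ we have
\begin{gather}\label{eq:Lax}
(\D-\mathsf M)\mathsf N_dr=[\mathsf R_0,\mathsf R_{d+1}]r=
\begin{cases}(\D\beta_d)\mathsf J_+r,& d\mbox{ odd},\\ -2\beta_{d+1}\mathsf J_-r,& d\mbox{ even}.\end{cases}
\end{gather}

Let $\Delta$ be the field~\eqref{eq:Delta} of a symmetry triple.
Put $R=\Delta r$, $\nu=\Delta\sigma\in\I$ and $\kappa=\Omega^0-2\nu\in\I$, so that $[\Delta,\D]=-\kappa\D$.
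Applying~$\Delta$ to~\eqref{eq:ZS}, we obtain the case $S=0$ of the equation
\begin{gather}\label{eq:linZS}
(\D-\mathsf M)R=\kappa\mathsf R_0\B r+(\D\nu)\mathsf J_+r+S\mathsf J_-r,\qquad \kappa,\nu,S\in\I.
\end{gather}
The relation $\Delta\tau=\A\xi-\tau\Omega^0$ takes the form
\begin{gather}\label{eq:xi}
\D\xi=\Delta(\Gamma-p/c)+\kappa(\Gamma-p/c).
\end{gather}

\begin{lemma}\label{lem:ZS}
Every solution of~\eqref{eq:linZS} with $S=0$ has the form
\begin{gather*}
R=G\D r+\epsilon t\B r+f(\B)r+\sum_db_d\mathsf N_dr+\bar r,\qquad
\kappa=\D G-\epsilon,\qquad \nu=Gw+\nu_0+\sum_db_d\beta_d.
\end{gather*}
Here $G\in\I$, $f$ is a polynomial with constant coefficients, the sums are finite and run over odd $d\geqslant3$, $\bar r_\pm=e^\sigma\bar u\pm e^{-\sigma}\bar p$, and $\epsilon$, $\nu_0$, $b_d$, $\bar u$, $\bar p$ are constants.
\end{lemma}

\begin{proof}
We use the coordinates $t$, $x$, $s_k$ and $r_\pm^k=\B^kr_\pm$. In them,
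\[
\mathrm D_\pm x=e^{-\sigma}r_\mp\pm\Gamma,\qquad
\mathrm D_\pm r_\pm^k=\pm wr_\mp^k,\qquad
\mathrm D_\pm r_\mp^k=2r_\mp^{k+1}\pm wr_\pm^k,
\]
and the two rows of~\eqref{eq:linZS} are
\begin{gather}\label{eq:rows}
\mathrm D_\pm R_\pm\mp wR_\mp=-\kappa r_\pm^1+(S\pm\D\nu)r_\mp.
\end{gather}
We lower the order of~$R$ step by step and allow $S$ to change in the process.

Let $R$ have order at most $d\geqslant0$ in the~$r_\pm^k$.
Differentiating~\eqref{eq:rows} with respect to~$r_\mp^{d+1}$ shows that $R_\pm$ is free of~$r_\mp^d$.
Differentiating it with respect to~$r_\pm^d$ then gives
\[
\mathrm D_\pm a_\pm=-\kappa\delta_{d1},\qquad\mbox{where}\quad a_\pm:=\p R_\pm/\p r_\pm^d
\]
and $\delta_{d1}$ is the Kronecker symbol.

If $d\geqslant2$, then $a_\pm$ are constants by Lemma~\ref{lem:key}(ii).
The leading terms of $\B^dr$ and $\mathsf N_dr$ are $(r_+^d,r_-^d)$ and $(-r_+^d,r_-^d)$, so subtracting a combination of these two lowers the order.
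By~\eqref{eq:Lax}, this changes~$\nu$ by a multiple of~$\beta_d$ if $d$ is odd, and it changes~$S$ by a multiple of~$\beta_{d+1}$ if $d$ is even.

If $d=1$, then $a_\pm\in\I_t$ by Lemma~\ref{lem:key}(ii), and the derivatives $\p_ta_\pm$ are constants~$\epsilon_\pm$ since $\mathrm D_\pm\p_ta_\pm=0$.
Thus $a_\pm=\epsilon_\pm t+\bar a_\pm$ with $\bar a_\pm\in\I$ and $\epsilon_\pm\pm\D\bar a_\pm=-\kappa$.
By Lemma~\ref{lem:kerB}, $\bar a_++\bar a_-$ is constant and $\epsilon_+=\epsilon_-=:\epsilon$.
Put $G=\frac12(\bar a_--\bar a_+)$, so that $\kappa=\D G-\epsilon$.
The functions $G\D r$, $t\B r$ and $\B r$ solve~\eqref{eq:linZS} with $S=0$ and with $(\kappa,\nu)$ equal to $(\D G,Gw)$, $(-1,0)$ and $(0,0)$, respectively.
Subtracting a combination of them, we reach $d=0$ and $\kappa=0$.

If $d=0$, then $R_\pm=a_\pm r_\pm+\varrho_\pm$ with constants~$a_\pm$ and functions~$\varrho_\pm$ of $t$, $x$ and the~$s_k$.
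The coefficient of~$r_\mp$ in~\eqref{eq:rows} gives
\[
(a_+-a_-)w+e^{-\sigma}\p_x\varrho_\pm=S\pm\D\nu.
\]
Hence $\p_x\varrho_\pm\in\I$, and $\p_x\varrho$ solves the homogeneous equation $(\D-\mathsf M)\p_x\varrho=0$.
The solutions of this equation with components in~$\I_t$ are $e^\sigma\bar u\pm e^{-\sigma}\bar p$ with $\B\bar u+\A\bar p=0$ and $\B\bar p+c^2\A\bar u=0$.
The variables of highest order in these equations show that $\bar u$ and~$\bar p$ are constants.
Therefore
\[
S=(a_+-a_-)w+\bar u,\qquad \D\nu=e^{-2\sigma}\bar p.
\]
By construction, $S$ is a linear combination of $\beta_3,\beta_5,\dots$, which have orders $3,5,\dots$ in~$\sigma$.
So $S=0$, no $\mathsf N_d$ with even~$d$ has been subtracted, $a_+=a_-$ and $\bar u=0$.
By Lemma~\ref{lem:kerB}, $\nu$ is constant and $\bar p=0$.
Thus $\varrho_\pm\in\I_t$, and $\varrho$ itself solves the homogeneous equation.
\end{proof}

It remains to decide which of these solutions admit a local~$\xi$.
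Since $\LL$ commutes with~$\B$ and $\LL u=0$, the triples
\[
\mathcal T_k=(\B^ku,0,0),\qquad k\geqslant1,
\]
are symmetry triples, with $R=\B^{k+1}r$.

Now let $d$ be odd, and take $R=\mathsf N_dr$, $\nu=\beta_d$ and $\kappa=0$.
In $\Delta u=\frac12e^{-\sigma}(R_++R_-)-\nu u$ the terms without~$\B$ cancel, so $\Delta u=\B\xi_d$, where
\[
\xi_d=\sum_{j<d,\ j\ {\rm odd}}\beta_j\B^{d-1-j}u-\frac1c\sum_{j<d,\ j\ {\rm even}}(\alpha_j+\beta_j)\B^{d-1-j}p.
\]
The equation~\eqref{eq:linZS} includes the linearization of $\D u+\B(p/c)=0$, so the function $\D\xi_d+\Delta(p/c)$ lies in $\ker\B=\I$.
This function is linear and homogeneous in the~$r_\pm^k$, and hence it vanishes.
Consequently, $\xi=\xi_d+\xi_0$ with $\xi_0\in\I$ satisfies~\eqref{eq:xi} if and only if $\Delta\Gamma=\D\xi_0$.
This can be arranged in two situations.
\begin{itemize}\itemsep=0ex
\item[(A)] ${\rm d}\Gamma\wedge{\rm d}\sigma\ne0$, which requires $N\geqslant3$. We take $\xi_0=0$.
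\item[(B)] $\Gamma=\Gamma(\sigma)$ and $\Gamma'''=4\Gamma'$, that is, $\tau=k_0+k_1/c+(k_2-p)/c^2$ with constants $k_0$, $k_1$, $k_2$.
We take $\xi_0=\frac14\Gamma''\alpha_{d-1}-\frac12\Gamma'\beta_{d-1}$, for which $\D\xi_0=\Gamma'\beta_d$.
\end{itemize}
In both situations there is a tuple~$\Omega$ with $\sigma_{s^i}\Omega^i=\beta_d$ and $\Gamma_{s^i}\Omega^i=\D\xi_0$.
We obtain the symmetry triples
\[
\mathcal K_d=(\xi_d+\xi_0,\,2\beta_d,\,\Omega),\qquad d=3,5,\dots.
\]

\begin{theorem}\label{thm:LDSym}
Let $c_p=0$ and $c_s\ne0$.
The generalized symmetries of~$\mathcal S$ are spanned by the passive symmetries, the Lie symmetries~\eqref{eq:Lie}, the $\mathcal T_k$ with $k\geqslant1$ and, if {\rm(A)} or {\rm(B)} holds, the~$\mathcal K_d$ with odd $d\geqslant3$.
\end{theorem}

\begin{proof}
Take a symmetry and write $(R,\kappa,\nu)$ as in Lemma~\ref{lem:ZS}.
Subtracting the trivial symmetry~$G\D$, we can assume $G=0$.
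We claim that all~$b_d$ vanish if neither (A) nor (B) holds.
Granting this, in every case we can subtract a combination of the $\mathcal T_k$ and, when they exist, the~$\mathcal K_d$ so that $\Delta u=\B\xi$ has order at most one in $(u,p)$.
By Lemma~\ref{lem:kerB}, $\xi$ then satisfies the hypothesis of Lemma~\ref{lem:low}, and the theorem follows.

To prove the claim, let $\Gamma=\Gamma(\sigma)$ and $f(\lambda)=\sum f_k\lambda^k$.
Integrating $\B\xi=\Delta u$, we get
\[
\xi=\sum_db_d\xi_d+\epsilon tu+\sum_{k\geqslant1}f_k\B^{k-1}u+(f_0-\nu_0-\epsilon)x+\bar ut+\xi_0,\qquad \xi_0\in\I.
\]
Both sides of~\eqref{eq:xi} are affine in the~$r_\pm^k$.
The terms free of the~$r_\pm^k$ show that $\sum_db_d\Gamma'\beta_d-\D\xi_0$ is a function of~$\sigma$.

Apply the Euler operator with respect to~$\sigma$ and~$\D$, and collect the coefficient of $\sigma_1\sigma_{d-1}$.
By homogeneity, only $b_d\Gamma'\beta_d$ contributes to it.
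The linear term of~$\beta_d$ gives $-2^{1-d}\D^d\Gamma'$, in which this coefficient is $-2^{1-d}d\,\Gamma'''$.
The cubic terms of~$\beta_d$ contribute $\Gamma'$ times a constant that depends only on~$d$.
The other terms do not contribute.
For $\Gamma=e^{2\sigma}$ the total must vanish, because $\Gamma'\beta_d$ is then a total derivative by~(B).
This determines the constant, and the coefficient equals $-2^{1-d}d\,b_d(\Gamma'''-4\Gamma')$.
Since it vanishes, the claim follows.
\end{proof}

\begin{remark}
The non-isentropic Chaplygin gas $p=-c(s)^2/\rho$ has $\Gamma=0$ and satisfies~(B).
Its symmetry~$\mathcal K_3$ has $\Delta\sigma=\frac14(\sigma_3-2\sigma_1^3)$ and
\[
\xi=-c^{-1}\B^2p+w\B u+\tfrac12c^{-1}(w^2+\D w)p.
\]
\end{remark}

\begin{theorem}\label{thm:LDCL}
Let $c_p=0$ and $c_s\ne0$.
Modulo the advected ones, the conservation laws of~$\mathcal S$ have the basis
\[
(u,\,p),\qquad (tu-x,\,tp),\qquad \Big(\tfrac12(\B^ku)^2+\tfrac12c^{-2}(\B^kp)^2,\ (\B^ku)(\B^kp)\Big),\quad k\geqslant0.
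\]
\end{theorem}

\begin{proof}
Let $\LL\xi=0$, and apply Lemma~\ref{lem:ZS} to the triple $(\xi,0,0)$.
From $\kappa=0$ we find that $\epsilon=0$ and that $G$ is constant.
Then $\nu=0$ gives $b_d=0$ and $G=\nu_0=0$. Hence
\[
\xi=\sum_{k\geqslant1}f_k\B^{k-1}u+f_0x+\bar ut+\xi_0,\qquad \xi_0\in\I.
\]
The equation $\LL\xi=0$ reduces to $\A\big(c(f_0\Gamma+\D\xi_0)\big)=0$, so $\xi_0$ is constant by Lemma~\ref{lem:kerB}.

The operator $\mathscr M=\A\circ c^2\A$ is self-adjoint.
We have $\B^{2j}u=\mathscr M^ju$ and $\B^{2j+1}u-\mathscr M^{j+1}x\in\I$.
It follows that $\ell^x_\xi=\ell^u_{\B\xi}=\sum_jf_{2j}\mathscr M^j$, and the last condition in~\eqref{eq:Helm} forces $f_{2j}=0$ for all~$j$.
So a variational~$\xi$ is a combination of $1$, $t$ and the $\B^{2k}u$.
The listed currents are conserved and are mapped to $1$, $t$ and $(-1)^k\B^{2k}u$.
\end{proof}

\section{Partially coupled models}\label{sec:decoupled}

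Let $c_s=0$. Then $\tau=v(p)+g(s)$ with $v'=-c^{-2}$.
We absorb a constant~$g$ into~$v$, so that either $g=0$ or ${\rm d}g\ne0$.
The first possibility is the barotropic case.
Define the space of functions
\[
V=\langle v\rangle\quad\mbox{if}\quad g=0,\qquad V=\langle1,v\rangle\quad\mbox{if}\quad{\rm d}g\ne0.
\]
Introduce nonlocal variables $m$ and~$X$ by $\A m=1$, $\A X=g$ and $\B m=\B X=0$, with $X=0$ if $g=0$.
Then $\varphi=x-X$ satisfies $\B\varphi=u$ and $\A\varphi=v$.
Regarding~$c$ as a function of~$v$, we obtain the equation
\[
\mathcal E\colon\quad \varphi_{tt}=c(\varphi_m)^2\varphi_{mm}.
\]
The characteristics of its generalized symmetries are the functions~$\zeta$ of $t$, $m$, $\varphi$, $u_k$, $p_k$ with $\LL\zeta=0$.
For $\psi=k+k'v\in V$, let $\p_\psi=k\p_\varphi-k'\p_m$.
This is the translation with the characteristic~$\psi$.
We denote by
\begin{gather*}
\mathfrak N=\{\zeta\mid \LL\zeta=0,\ \p_\psi\zeta\in V\mbox{ for all }\psi\in V\},\\
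\mathfrak C=\{\zeta\mid \zeta\mbox{ is a conservation-law characteristic of }\mathcal E,\ \p_\psi\zeta=0\mbox{ for all }\psi\in V\}
\end{gather*}
the normalizer of~$V$ and the variational part of its centralizer.

\begin{theorem}\label{thm:decoupled}
Let $c_s=0$.
The space of generalized symmetries of~$\mathcal S$ modulo the passive ones is isomorphic to $\mathfrak N/\langle1,v\rangle$.
An element $\zeta\in\mathfrak N$ corresponds to the triple with
\begin{gather}\label{eq:lift}
\xi=\zeta+v(k_1m+k_2X)+k_3m+k_4X,\quad \Omega^0=k_1+k_2g,\quad g\Omega^0+g_{s^i}\Omega^i=k_3+k_4g,
\end{gather}
where the constants are determined by $\zeta_m=-k_1v-k_3$ and, if ${\rm d}g\ne0$, by $\zeta_\varphi=k_2v+k_4$.
The space of conservation laws of~$\mathcal S$ modulo the advected ones is isomorphic to~$\mathfrak C$ via $\zeta=\E_uh$.
\end{theorem}

\begin{proof}
Put $\tilde\Omega=g\Omega^0+g_{s^i}\Omega^i$, so that $\Theta=v\Omega^0+\tilde\Omega$.
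We view~\eqref{eq:det} as an equation for $(\xi,\Omega^0,\tilde\Omega)$.
For any $G^0$ and~$G^1$ annihilated by~$\B$, local or not, it is satisfied by
\begin{gather}\label{eq:gauge}
(\xi,\Omega^0,\tilde\Omega)=(vG^0+G^1,\ \A G^0,\ \A G^1).
\end{gather}
Indeed, in this case $\B^2\xi=-G^0\A^2p$ and $\Delta p=G^0\A p$.

Let $\xi$ have order at most $K\geqslant0$ in~$s$.
Since $c_s=0$, the same is true of~$\B^2\xi$.
If $(\Omega^0,\tilde\Omega)$ had order $J>K+1$, then differentiating~\eqref{eq:det} with respect to~$s^i_{J+1}$ would give $v\Omega^0_{s^i_J}+\tilde\Omega_{s^i_J}=0$.
This is impossible because $v$ is not constant.
Differentiating with respect to~$s^i_{K+2}$ now gives
\begin{gather}\label{eq:top}
\xi_{s^i_K}=v\Omega^0_{s^i_{K+1}}+\tilde\Omega_{s^i_{K+1}}.
\end{gather}
So subtracting a solution~\eqref{eq:gauge} with $G^0,G^1\in\I$ removes~$s_K$ from~$\xi$.
After finitely many steps, $\xi$ is free of all~$s_j$, and then $\Omega^0$ and~$\tilde\Omega$ depend on~$s$ alone.
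The coefficient of~$s^i_1$ in~\eqref{eq:det} gives
\begin{gather}\label{eq:gx}
g_{s^i}\xi_x=v\Omega^0_{s^i}+\tilde\Omega_{s^i}.
\end{gather}

If ${\rm d}g\ne0$, then \eqref{eq:gx} implies $\xi_x=k_2v+k_4$, $\Omega^0=k_1+k_2g$ and $\tilde\Omega=k_3+k_4g$ for some constants.
Since $vG^0+G^1=\tau G^0+(G^1-gG^0)$, the subtracted part is the sum of a trivial and a passive triple.

If $g=0$, then \eqref{eq:gx} gives $\Omega^0=k_1$ and $\tilde\Omega=k_3$, and we put $k_2=k_4=0$.
The initial~$\tilde\Omega$ was zero, so $\A G^1=-k_3$.
By Lemma~\ref{lem:kerB}, $G^1$ is constant and $k_3=0$.
The subtracted part is again the sum of a trivial and a passive triple.

In both cases, define~$\zeta$ by~\eqref{eq:lift} and substitute $x=\varphi+X$.
The variable~$X$ cancels, and $\zeta_m$ and~$\zeta_\varphi$ are as stated.
By~\eqref{eq:gauge} with $G^0=k_1m+k_2X$ and $G^1=k_3m+k_4X$, the equation~\eqref{eq:det} is equivalent to $\LL\zeta=0$.
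Thus $\zeta\in\mathfrak N$.
Conversely, for $\zeta\in\mathfrak N$ the function~$\xi$ in~\eqref{eq:lift} is free of $m$ and~$X$ when written in terms of~$x$, and it gives a symmetry triple.
This triple is the sum of a trivial and a passive one if and only if it has the form~\eqref{eq:gauge} with $G^0,G^1\in\I$.
Since $\xi$ is free of the~$s_j$, this means that $G^0$ and~$G^1$ are constants, that is, $\zeta\in\langle1,v\rangle$.

Finally, let $\LL\xi=0$.
By \eqref{eq:top} and~\eqref{eq:gx}, $\xi$ is free of the~$s_j$, and it is also free of~$x$ if ${\rm d}g\ne0$.
So these~$\xi$ are exactly the symmetries~$\zeta$ of~$\mathcal E$ that are annihilated by all~$\p_\psi$.
The Helmholtz conditions with respect to $(x,u)$ and to $(\varphi,u)$ coincide, since $x-\varphi$ does not depend on these unknowns.
By Noether's theorem the latter conditions single out the conservation-law characteristics of~$\mathcal E$.
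Lemma~\ref{lem:Noether} completes the proof.
\end{proof}

Where $yz\ne0$, the classical Legendre transformation $\Phi(u,v)=\varphi-ut-vm$, $\Phi_u=-t$, $\Phi_v=-m$ maps~$\mathcal E$ to the linear equation
\begin{gather}\label{eq:linear}
\Phi_{vv}=c(v)^2\Phi_{uu}.
\end{gather}
It preserves the characteristics of symmetries and, up to sign, those of conservation laws.
It maps $\p_\psi$ to the superposition symmetry $\psi\p_\Phi$.
Thus Theorem~\ref{thm:decoupled} is a statement about~\eqref{eq:linear}.

A \emph{characteristic integral} of~\eqref{eq:linear} is a differential function annihilated by the total derivative along one family of characteristics.
The next assertion follows from a standard argument for linear equations, which we include for completeness.

\begin{proposition}\label{prop:affine}
Suppose that the only characteristic integrals of~\eqref{eq:linear} are functions of one of the Riemann invariants $\ri^\pm=u\mp\int c\,{\rm d}v$.
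Then $\mathfrak N$ consists of the functions $\mathscr Q\Phi+\Psi(u,v)$, where $\Psi$ solves~\eqref{eq:linear} and $\mathscr Q$ is a linear differential symmetry operator of~\eqref{eq:linear} with $\mathscr QV\subseteq V$.
The space~$\mathfrak C$ consists of those that are conservation-law characteristics and satisfy $\mathscr QV=0$.
\end{proposition}

\begin{proof}
Let $\mathrm D_1$ and~$\mathrm D_2$ be the total derivatives with respect to $\ri^+$ and~$\ri^-$.
The equation~\eqref{eq:linear} has the form $\mathsf L\Phi=0$, where $\mathsf L=\mathrm D_1\mathrm D_2+a^1\mathrm D_1+a^2\mathrm D_2$ and $a^1$, $a^2$ depend on~$\ri^\pm$.
The Fr\'echet derivative of a symmetry~$\zeta$ is $\ell=\sum_{k\geqslant0}f_k\mathrm D_1^k+\sum_{k\geqslant1}\bar f_k\mathrm D_2^k$, and $\mathsf L\circ\ell$ vanishes modulo left multiples of~$\mathsf L$.
The coefficient of~$\mathrm D_1^{k+1}$ expresses $\mathrm D_2f_k$ linearly through the $f_j$ with $j>k$ and their total derivatives, with coefficients depending on~$\ri^\pm$.
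For $k=0$ the $\bar f_j$ also enter.
The symmetric statement holds for $\mathrm D_1\bar f_k$.

If $\mathrm D_2f$ is a function of~$\ri^\pm$, then so is~$f$, because subtracting an antiderivative gives a characteristic integral.
Descending induction shows that all $f_k$ and~$\bar f_k$ are functions of~$\ri^\pm$.
Hence $\zeta=\mathscr Q\Phi+\Psi$, and $\p_\psi\zeta=\mathscr Q\psi$.
\end{proof}

\begin{remark}
For the model of~\cite{OBPS1,OBPS2} with $a=1$ we have $g=0$ and $c=1/v$.
In the variables $u$, $\ln v$ and $v^{-1/2}\Phi$, the equation~\eqref{eq:linear} is the Klein--Gordon equation, whose symmetries and conservation laws are known~\cite{OP}.
Its Lorentz boost is $\mathscr Q=u(v\p_v-\frac12)+(\ln v)\p_u$, and $\mathscr Qv=\frac12uv\notin V$.
This accounts for the observation in~\cite{OBPS1} that one Lie symmetry of the essential subsystem has no counterpart for the whole system.
\end{remark}

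For constant~$c$ the hypothesis of Proposition~\ref{prop:affine} fails, but the answer is explicit.

\begin{corollary}\label{cor:wave}
Let $c$ be constant, and let $F_\pm$ and~$h_\pm$ denote arbitrary functions of finitely many $\A^k\ri^\pm$, where $\ri^\pm=u\mp cv$.
Then $\mathfrak N$ is spanned by $\varphi$, $t$, $tu+mv$, the $F_\pm$ and, if ${\rm d}g\ne0$, by~$m$.
The conservation laws of~$\mathcal S$ are spanned by the advected ones, $(tu-x,tp)$ and the currents $(h_\pm,\pm ch_\pm)$.
\end{corollary}

\begin{proof}
Here $\LL=\mathrm D_+\mathrm D_-$, and $\ker\mathrm D_\pm$ consists of the functions of $m\mp ct$ and the $\A^k\ri^\pm$.
If $\LL\zeta=0$, then $\mathrm D_\mp\zeta\in\ker\mathrm D_\pm$.
It follows that $\zeta_\varphi$ is a constant~$k$ and that $\zeta-k\varphi\in\ker\mathrm D_++\ker\mathrm D_-$, as is well known for the wave equation.
The condition $\zeta_m\in V$ gives the stated form of~$\mathfrak N$.

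If $\zeta_m=0$, then $\zeta=k\varphi+k't+F_++F_-$.
Let $\ell_\pm$ be the Fr\'echet derivative of~$F_\pm$ with respect to~$\ri^\pm$.
The first condition in~\eqref{eq:Helm} says that $\ell_+-\ell_+^*=\ell_-^*-\ell_-$, so this operator~$\mathsf K$ has constant coefficients.
The last condition is $k=c\A\mathsf K$, whence $k=0$ and $\mathsf K=0$.
Thus $F_\pm$ are the variational derivatives of some~$h_\pm$, which can be taken free of~$m$ as in the proof of Lemma~\ref{lem:Noether}.
\end{proof}

Combining the three cases, we arrive at the following criterion.

\begin{corollary}\label{cor:criterion}
The following properties of the model~\eqref{eq:model} are equivalent.

{\rm(i)} The impedance does not depend on the pressure or does not depend on the composition.

{\rm(ii)} Some generalized symmetry is not the sum of a Lie symmetry and a passive one.

{\rm(iii)} Some conservation law is not the sum of a zeroth-order one and an advected one.

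\noindent
If they hold, there are such symmetries and conservation laws of arbitrarily high order.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:genericSym} and~\ref{thm:genericCL}, each of (ii) and (iii) implies~(i).
For Lie symmetries, passive symmetries, zeroth-order laws and advected laws, the function~$\xi$ has order at most zero in $(u,p)$.
If (i) holds, there are variational solutions of $\LL\xi=0$ of arbitrarily high order in $(u,p)$.
For $c_s\ne0$ these are the $\B^{2k}u$.
For $c_s=0$ they are the functions $\p_u^{2k+1}\Phi\in\mathfrak C$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have described the generalized symmetries and local conservation laws of the no-slip drift flux model with no restriction on their order, on the number of phases or on the hyperbolic pressure law.
In particular, the non-isentropic polytropic gas has no generalized symmetries other than its Lie symmetries.
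By Corollary~\ref{cor:isothermal}, the higher symmetries found in~\cite{OBPS1,OBPS2} all disappear when the two isothermal phases have different sound speeds.

The lists are explicit unless $c$ is a nonconstant function of the pressure alone.
In that case the result is an exact reduction to the linear equation~\eqref{eq:linear}, and we have not classified the symmetries of this equation for every~$c(v)$.
A short list should not be expected.
The pair $(-\Phi_v,\Phi_u)$ solves a system of the form~\eqref{eq:ZS}, with $(u,v)$ in place of $(t,m)$ and $1/c$ in place of~$c$.
By~\eqref{eq:Lax}, every stationary solution of a flow of the mKdV hierarchy therefore yields a pressure law with an additional symmetry operator.

The Hamiltonian and recursion operators for general pressure laws, the nonlocal symmetries, and models with slip between the phases are natural subjects for further study.

\end{document}
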